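\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\title[Single-slip strings and membranes]{Asymptotic analysis of elastically rigid single-slip strings and membranes in arbitrary dimension}
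\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit, for vanishing thickness, of finite single-slip crystal plasticity with rigid elasticity. The result covers every space dimension, every dimension of the limit body and every orientation of the slip system, and thus extends the 2d-1d theorem of Engl, Kr\"omer and Kru\v{z}\'ik to three-dimensional strings and membranes. Unlike in the plane, the limit carries a nonlocal constraint, because every Sobolev solution of the single-slip inclusion is a plane strain. For membranes, we construct recovery sequences that satisfy the inclusion exactly, for all limit deformations of finite energy, by evolving the slip lines under curve shortening flow.
\end{abstract}

\maketitle

\section{Introduction}

Finite crystal plasticity describes a deformation $v$ of a body in $\R^n$ through the factorization $\nabla v=F_{\rm el}F_{\rm pl}$ into an elastic and a plastic part \cite{Lee69}. When only one slip system is active, $F_{\rm pl}=\Id+\gamma s\otimes m$, where the slip direction $s$ and the slip-plane normal $m$ are orthonormal and $\gamma\in\R$. In the elastically rigid idealization, also called the \emph{hard constraint}, $F_{\rm el}$ is a rotation. The deformation gradient is then confined to
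\[
\Mcal=\{R(\Id+\gamma s\otimes m): R\in\SO(n),\ \gamma\in\R\},
\]
and one step of the time-incremental problem \cite{CHM02} with linear hardening has the density
\[
W(F)=\begin{cases}\gamma^2=|Fm|^2-1&\text{if }F\in\Mcal,\\ \infty&\text{otherwise.}\end{cases}
\]

For $n=2$, the quasiconvex envelope of $W$ was found by Conti \cite{Con06}, following Conti and Theil \cite{CoT05}. The latter also noticed that the model is far more rigid for $n=3$, where affine boundary values prevent microstructure. Relaxed functionals were obtained in \cite{CDK11,CDK13} as limits of models with diverging elastic constants, in which recovery sequences may leave $\Mcal$; for homogenization under the hard constraint, see \cite{ChK17}. The work closest to ours is that of Engl, Kr\"omer and Kru\v{z}\'ik \cite{EKK}. They showed that a thin planar strip bends at no cost in the limit, so that the classical recipe for strings applies: one minimizes $W$ over the missing column and convexifies.

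In this article, we solve the dimension reduction problem with the hard constraint in every dimension and codimension, see Theorem~\ref{theo:main}. Two difficulties arise that are absent from the 2d-1d problem. The first is that the classical recipe fails for $n\geq3$. The correct lower bound rests on a Liouville-type theorem without boundary conditions, Theorem~\ref{theo:rigidity}. The second concerns the upper bound for membranes. Convex integration applies to piecewise affine maps, so an arbitrary planar $W^{1,2}$-map with $\det\nabla w=1$ and $|\nabla w\,s|\leq1$ has to be regularized without violating either condition. We do this with curve shortening flow, which preserves the area between slip lines and does not bring them closer together. The outcome is Proposition~\ref{prop:planar}.

\subsection{Setting and main results}

Let $1\leq k<n$, let $\omega\subset\R^k$ be a bounded convex domain and $S\subset\R^{n-k}$ a bounded Lipschitz domain. The thin body is $\Omega_h=\omega\times hS$. With $\Omega=\Omega_1$ and $u(x',x'')=v(x',hx'')$, the rescaled energies read
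\[
\Ical_h:W^{1,2}(\Omega;\R^n)\to[0,\infty],\quad u\mapsto\int_\Omega W(\nabla^hu)\dd x,\qquad \nabla^hu=\big(\nabla'u\,\big|\,\tfrac1h\nabla''u\big).
\]
Let $\Pi$ be the orthogonal projection onto the shear plane $P=\operatorname{span}\{s,m\}$. We identify $P$ with $\R^2$ via $(s,m)=(e_1,e_2)$, and $\R^k$ with $\R^k\times\{0\}$. The limit depends on
\[
d=\dim\Pi(\R^k)\in\{0,1,2\}.
\]
We set $W_0=0$. If $d=1$, let $e$ be a unit vector spanning $\Pi(\R^k)$ and define for $p\in P$
\begin{equation}\label{W1}
W_1(p)=\begin{cases}0&\text{if }|p|\leq1,\\ (m\cdot e)^{-2}\big(\sqrt{|p|^2-(m\cdot e)^2}-|s\cdot e|\big)^2&\text{if }|p|>1,\end{cases}
\end{equation}
where the second line means $\infty$ if $m\cdot e=0$. For $d=2$, let
\[
W_2(G)=\begin{cases}|Ge_2|^2-1&\text{if }G\in\Ncal,\\ \infty&\text{otherwise,}\end{cases}\qquad
\Ncal=\{G\in\R^{2\times2}:\det G=1,\ |Ge_1|\leq1\}.
\]
Finally, $\Acal$ is the set of all $u\in W^{1,2}(\Omega;\R^n)$ of the form
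\begin{equation}\label{form}
u(x)=Q\big(w(\Pi x')+x'-\Pi x'\big)+c
\end{equation}
with $Q\in\SO(n)$, $c\in\R^n$ and $w\in W^{1,2}_{\rm loc}(\Pi\omega;P)$ such that $W_d(\nabla w\circ\Pi)\in L^1(\omega)$.

\begin{theorem}\label{theo:main}
As $h\to0$, the functionals $\Ical_h$ $\Gamma$-converge, with respect to weak convergence in $W^{1,2}(\Omega;\R^n)$, to
\[
\Ical(u)=\begin{cases}|S|\displaystyle\int_\omega W_d\big(\nabla w(\Pi x')\big)\dd x'&\text{if }u\in\Acal,\\ \infty&\text{otherwise.}\end{cases}
\]
Furthermore, if $\int_\Omega u_h\dd x=0$ and $\sup_h\Ical_h(u_h)<\infty$, then a subsequence of $(u_h)_h$ converges weakly to an element of $\Acal$.
\end{theorem}

The value $\Ical(u)$ does not depend on the representation of $u\in\Acal$, since $\nabla u^T\nabla u$ determines $\nabla w^T\nabla w$. The form \eqref{form} originates from the following rigidity result.

\begin{theorem}\label{theo:rigidity}
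Let $D\subset\R^n$ be a domain and $v\in W^{1,1}_{\rm loc}(D;\R^n)$ with $\nabla v\in\Mcal$ a.e. Then there is a constant $Q\in\SO(n)$ such that $\nabla v\,b=Qb$ a.e.\ for every $b\in P^\perp$.
\end{theorem}

Without thin directions, our arguments give the relaxation of the bulk model.

\begin{corollary}\label{cor:bulk}
Let $\omega\subset\R^n$ be a bounded convex domain. The weakly lower semicontinuous envelope of $v\mapsto\int_\omega W(\nabla v)\dd x$ in $W^{1,2}(\omega;\R^n)$ is given by the formula for $\Ical$ with $k=n$, $d=2$ and $|S|=1$.
\end{corollary}

\begin{remark}
a) For $n=2$, Theorem~\ref{theo:main} is \cite[Theorem 1.1]{EKK}. We use that result for the upper bound when $d=1$.

b) Let $n=3$ and $b=s\times m$. A string with axis $e_1$ parallel to $b$ can only move rigidly. Any other string satisfies $u'\cdot\nu=e_1\cdot b$ for a constant unit vector $\nu$; in particular, it stays planar if its axis lies in $P$. A membrane tangent to $b$ has $d=1$ and deforms into a cylinder. All other membranes have $d=2$.

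c) For $n=2$, the limit does not change if elastic strains are allowed at the cost $\eps^{-1}\dist^2(F_{\rm el},\SO(n))$, whatever the rates of $\eps,h\to0$ \cite[Corollary 1.2]{EKK}. This is false for $n\geq3$ and $k=1$. Indeed, if $u$ is a smooth unit-speed curve and $R(x_1)\in\SO(n)$ a smooth frame with first column $u'$, then $u+hR(0,x'')$ has penalized energy $O(h^2/\eps)$. However, $\Ical(u)=\infty$ unless $u'$ takes values in an affine hyperplane. We do not determine the critical relation between $\eps$ and $h$.

d) The convexity of $\omega$, which is automatic for strings, gives connected fibers of $\Pi$ and allows us to extend deformations by dilation. We do not treat non-convex $\omega$.
\end{remark}

The paper has two further sections. Section~\ref{sec:prelim} recalls facts on planar maps and develops the tools for the recovery sequences. In Section~\ref{sec:proofs}, we prove the rigidity theorem, then the planar relaxation result, and finally the $\Gamma$-limit.

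\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
In the plane we always have $(s,m)=(e_1,e_2)$. Points of the reference domain are written $(\sigma,t)$, variables as subscripts denote derivatives, and $p\times p'=\det(p|p')$. Rectangles are open and parallel to the axes. A map $w\in W^{1,2}_{\rm loc}(O;\R^2)$ on an open set $O\subset\R^2$ is \emph{incompressible} if $\det\nabla w=1$ a.e. Its \emph{slip lines} are the curves $w(\cdot,t)$. We call $w$ \emph{regular} if it is incompressible, locally injective, and $w_\sigma/|w_\sigma|$ has a continuous representative. For a smooth immersed curve, $\theta$ is a smooth real-valued tangent angle. Constants $C$ may change from line to line.

\subsection{Some basic facts on planar maps}
We use the following known results. Items (F1)--(F3) apply equally to maps between oriented flat surfaces.

(F1) Incompressible maps are continuous, open and discrete, and locally injective outside a discrete set of branch points \cite{IwS93,HeK14}. If $w^j\weakly w$ in $W^{1,2}_{\rm loc}$ and $\det\nabla w^j\to1$ in $L^1_{\rm loc}$, then $w$ is incompressible. Continuous open maps with bounded Dirichlet integrals have a common local modulus of continuity $C|\log r|^{-1/2}$.

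(F2) For an incompressible map, the degree bounds the number of preimages. Hence such a map is injective on a given compact set if, on a fixed neighborhood of that set, it is sufficiently uniformly close to a given homeomorphism.

(F3) The inverse of an incompressible homeomorphism $w$ is incompressible, with gradient $(\cof\nabla w)^T\circ w^{-1}$, and both maps preserve measure \cite{HeK14}. Thus, among such maps, convergence that is locally uniform and strong in $W^{1,2}_{\rm loc}$ passes to the inverses.

(F4) An orientation-preserving $W^{1,2}_{\rm loc}$-homeomorphism between planar open sets is a limit of smooth diffeomorphisms, uniformly and in $W^{1,2}_{\rm loc}$ \cite[Theorem 1.1]{IKO11}.

(F5) For $G\in\Ncal$ and a square $B$, the infimum of $|B|^{-1}\int_BW(\nabla\varphi)\dd x$ over all Lipschitz maps with $\varphi(x)=Gx$ on $\partial B$ equals $W_2(G)$. This is due to \cite{Con06} and relies on the convex integration in \cite{CoT05,MuS99}.

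\begin{lemma}\label{lem:closure}
Let $w^j\to w$ locally uniformly on a rectangle, with $w$ incompressible and locally injective. Suppose that for a dense set of $t$, and all large $j$ depending on $t$, the curve $w^j(\cdot,t)$ is smoothly immersed with $|\theta_\sigma|\leq M$. Then $w$ is regular.
\end{lemma}

\begin{proof}
Two chords of such a curve with parameters in an interval of length $r<1/M$ form an angle of at most $Mr$. Short chords of $w$ do not degenerate, so this property passes to $w(\cdot,t)$, first for the dense set and then for all $t$. The directions of $w(\sigma+r,t)-w(\sigma,t)$ are therefore continuous functions that converge locally uniformly as $r\downarrow0$.
\end{proof}

\subsection{Building blocks for recovery sequences}
Regular maps can be smoothed by the classical device of generating functions, which turns our constraints into a convex condition.

\begin{lemma}[Smooth a regular map]\label{lem:generating}
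Let $w\in W^{1,2}(O;\R^2)$ be regular with $|w_\sigma|\leq\mu$, let $K\subset O$ be compact and $\delta>0$. There is a regular map $\tilde w$, smooth near $K$ and equal to $w$ outside a compact subset of $O$, with
\[
|\tilde w_\sigma|\leq\mu+\delta,\qquad\|\tilde w-w\|_{W^{1,2}}+\|\tilde w-w\|_{L^\infty}\leq\delta.
\]
One can also arrange that $\tilde w$ is affine on finitely many disjoint closed squares that cover $K$ up to measure $\delta$.
\end{lemma}

\begin{proof}
Each point lies in a rectangle on which $w$ is injective and, after a rotation of the target, $|\partial_\sigma w_2|\leq\frac12\partial_\sigma w_1$. There, $w_1$ is strictly increasing in $\sigma$, so $(\sigma,t)\mapsto(z,t)=(w_1,t)$ is a $W^{1,2}$-homeomorphism with Jacobian $\partial_\sigma w_1>0$. Changing variables in the definition of weak derivatives shows that $\sigma$ and $w_2$ are $W^{1,1}$-functions of $(z,t)$ obeying the chain rule. Incompressibility gives $\partial_z\sigma=\partial_tw_2$. Hence there is $g\in C^1\cap W^{2,1}$ with
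\begin{equation}\label{gen}
w(g_t,t)=(z,g_z),\qquad
\nabla w=\frac1{g_{zt}}\begin{pmatrix}1&-g_{tt}\\ g_{zz}&g_{zt}^2-g_{zz}g_{tt}\end{pmatrix}.
\end{equation}
The function $g_{zz}$ is bounded and continuous, and $|w_\sigma|\leq\mu$ becomes
\begin{equation}\label{convex}
\mu g_{zt}\geq(1+g_{zz}^2)^{1/2}.
\end{equation}
The Dirichlet density in the variables $(z,t)$ is $|\nabla w|^2g_{zt}$. It is comparable to $g_{zt}^3+g_{tt}^2/g_{zt}$, a convex function of $\nabla^2g$. Conversely, any $g$ with these properties and integrable density generates a regular map through \eqref{gen}. This is clear for smooth $g$ and follows in general by mollification.

Let $g^\eps=g+\chi(g*\varrho_\eps-g)$ with a cut-off $0\leq\chi\leq1$ and a mollifier $\varrho_\eps$. Since $g\in C^1$,
\[
\nabla^2g^\eps=\chi\,\nabla^2g*\varrho_\eps+(1-\chi)\nabla^2g+o(1)
\]
with a uniform error. Thus $g^\eps_{zz}\to g_{zz}$ uniformly, \eqref{convex} holds with $\mu+o(1)$, and the Dirichlet densities are equi-integrable by Jensen's inequality. The generated maps converge uniformly to $w$ and, by Vitali's theorem, their Dirichlet integrals converge. So they converge strongly in $W^{1,2}$.

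The function $g^\eps$ is smooth in the interior of $\{\chi=1\}$ and wherever $g$ is smooth, and the direction of $w_\sigma$ changes uniformly little. Finitely many such steps therefore produce a map that is smooth near $K$.

For the last claim, cover most of $K$ by disjoint rectangles with smooth generating functions. On each square of a grid of mesh $r$ in the $(z,t)$-plane, replace $g$ by its second-order Taylor polynomial, cutting off in a layer of small fixed relative width. The error is $O(r)$ in $C^2$, and quadratic polynomials generate affine maps.
\end{proof}

To obtain regular maps, we evolve the slip lines by
\begin{equation}\label{flow}
c_\tau=|c_\sigma|^{-2}c_{\sigma\sigma},
\end{equation}
which is curve shortening flow in the parametrization of \cite{DeD95}. The next estimate requires no lower bound on $|c_\sigma|$. Its proof combines doubling of variables in the spirit of \cite{IsL90} with a two-point analogue of the test function in \cite{EcH91}.

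\begin{lemma}[Bound the turning of a slip line]\label{lem:turning}
Let $l,\tau_0\in(0,1]$ and $\Lambda>0$. Let $c:[-l,l]\times[0,\tau_0]\to\R^2$ be a smooth solution of \eqref{flow} with $0<|c_\sigma|\leq2$ and, for $\sigma\neq\sigma'$,
\begin{equation}\label{nondeg}
|c(\sigma,\tau)-c(\sigma',\tau')|\geq e^{-\Lambda/(\sigma-\sigma')^2}\quad\text{whenever }|\tau-\tau'|\leq e^{-\Lambda/(\sigma-\sigma')^2}.
\end{equation}
Then $|\theta_\sigma(0,\tau)|\leq C\tau^{-1/2}$, where $C$ depends only on $l$ and $\Lambda$.
\end{lemma}

\begin{proof}
With $v=|c_\sigma|$ and $a=v^{-2}\geq\frac14$, equation \eqref{flow} gives
\begin{equation}\label{thetav}
\theta_\tau=a\theta_{\sigma\sigma},\qquad v_\tau=(av_\sigma)_\sigma-\theta_\sigma^2/v.
\end{equation}
Let $K=300\Lambda$, and let $N$ be the maximum of $\sqrt\tau\,e^{-K/(l-|\sigma|)^2}|\theta_\sigma|$. We may assume that $N>0$; let it be attained at $(\sigma_1,\tau_1)$. Set
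\[
\beta=l-|\sigma_1|,\quad\delta=\beta/10,\quad\varrho=e^{-\Lambda/\delta^2},\quad r=\min\{\tau_1/2,\varrho\},\quad\Theta=N\tau_1^{-1/2}e^{5K/(4\beta^2)}.
\]
For $\tau\in(\tau_1-r,\tau_1]$, the oscillation of $\theta(\cdot,\tau)$ on $[\sigma_1-\delta,\sigma_1+\delta]$ is at most $\Theta$.

For $\sigma'\leq\sigma$ in this interval, write $x=\sigma-\sigma'$ and $\lambda=\int_{\sigma'}^\sigma v\leq2x$. With $y_1=c(\sigma_1,\tau_1)$, $B=1+6\sqrt\Theta/\varrho$ and $M(\tau)=B+2(\tau-\tau_1+r)^{-1/2}$, consider for either sign
\[
\Psi=\pm\big(\theta(\sigma)-\theta(\sigma')\big)-M(3x-\lambda)-(1-e^{-Bx})-\frac\Theta{\varrho^2}\big(|c(\sigma)-y_1|^2+|c(\sigma')-y_1|^2\big).
\]
We have $\Psi\leq0$ for $x=0$, for $\tau$ near $\tau_1-r$, and, by \eqref{nondeg}, when $\sigma$ or $\sigma'$ is an endpoint. Suppose that $\Psi$ has a positive maximum. At that point $|\theta(\sigma)-\theta(\sigma')|\geq Mx$, so $\int_{\sigma'}^\sigma\theta_\sigma^2/v\geq M^2x/2$. Using \eqref{thetav} and $0\leq-M'\leq M^3/8$, we obtain
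\begin{align*}
0&\leq\Psi_\tau-a(\sigma)\Psi_{\sigma\sigma}-a(\sigma')\Psi_{\sigma'\sigma'}\\
&=-M'(3x-\lambda)-M\int_{\sigma'}^\sigma\frac{\theta_\sigma^2}v-\big(a(\sigma)+a(\sigma')\big)B^2e^{-Bx}+\frac{4\Theta}{\varrho^2}\\
&\leq-\frac{B^2}8\big(Bx+e^{-Bx}\big)+\frac{4\Theta}{\varrho^2}<0.
\end{align*}
This contradiction shows $\Psi\leq0$. Taking $\tau=\tau_1$, $\sigma'=\sigma_1$ and $\sigma\downarrow\sigma_1$ yields $|\theta_\sigma(\sigma_1,\tau_1)|\leq4B+6r^{-1/2}$. Since $\varrho^{-1}=e^{K/(3\beta^2)}$ and $\frac13+\frac58<1$, it follows that $N\leq C(1+\sqrt N)$. Hence $N\leq C$.
\end{proof}

We now evolve all slip lines at once. Curve shortening flow of foliations appears, for instance, in \cite{Lau16}, and a different curvature flow of smooth area-preserving maps is studied in \cite{Wan01}.

\begin{lemma}[Evolve the slip lines]\label{lem:flow}
Let $E'\Subset E$ be rectangles and let $w\in W^{1,2}(E;\R^2)$ be incompressible and locally injective with $|w_\sigma|\leq\mu<1$. There are $\tau_0,C>0$ and smooth maps $w^j:\overline{E'}\times[0,\tau_0]\to\R^2$, incompressible for each $\tau$, such that, as $(j,\tau)\to(\infty,0)$,
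\begin{equation}\label{flow1}
w^j(\cdot,\tau)\to w\text{ uniformly and in }W^{1,2}(E'),\qquad\limsup\|w^j_\sigma(\cdot,\tau)\|_{L^\infty}\leq\mu.
\end{equation}
Moreover, the angle $\theta$ of $w^j_\sigma$ satisfies
\begin{equation}\label{flow2}
w^j_\tau=\theta_\sigma w^j_t-\theta_tw^j_\sigma,\qquad|\theta_\sigma|\leq\frac C{\sqrt\tau},\qquad\int_0^{\tau_0}\!\!\int_{E'}\big(\theta_t^2+\tau^{3/2}\theta_\tau^2\big)\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the set $E$ with the smooth structure and the flat metric that make $w$ a local isometry $\pi:X\to\R^2$. By (F3), the identity $Z=(q,H):X\to E$ is an incompressible homeomorphism with $|\nabla H|\leq\mu$.

In Steps 1--3, $Z_j=(q_j,H_j)$ are arbitrary smooth orientation-preserving diffeomorphisms, defined on sets exhausting $X$, that converge to $Z$ locally uniformly and in $W^{1,2}_{\rm loc}$. Fix a rectangle $E'\Subset E''\Subset E$, regarded also as a subset of $X$. Estimates on a compact subset of $E''$ are understood for $j$ large and $\tau_0$ small, depending on that subset.

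\smallskip
\textit{Step 1: The flow.} Closing up the horizontal segments of $E''$ inside $E$, we find a compact annulus $A\subset E$ with $\overline{E''}$ in its interior, foliated by the closed level curves of a smooth function $H^*:A\to[t_-,t_+]$ without critical points, such that $H^*=t$ near $\overline{E''}$. On the universal cover of $A$, choose a smooth $q^*$ with $\det\nabla(q^*,H^*)=1$ and $q^*=\sigma$ on a fixed lift of $E''$. We compose $Z_j$ and $Z$ with $(q^*,H^*)$ and keep their names. They are now defined on subsets of the universal cover $\tilde X$ of $X\setminus\{o\}$, where $o$ is a point enclosed by $A$, and they are unchanged on compact subsets of $E''$.

Let $\Gamma_t(\tau)$ be the curve shortening flow in $X$ of the closed curve $\{H_j=t\}$. By Grayson's theorem \cite{Gra89}, an embedded curve on a closed surface evolves smoothly for all times unless it shrinks to a point. We apply this after embedding a large compact part of $X$ isometrically in a closed surface. Comparison with shrinking circles keeps $\Gamma_t(\tau)$ within distance $\sqrt{2\tau}$ of $\Gamma_t(0)$, so it continues to enclose a fixed disc around $o$. Hence the curves exist on an interval $[0,\tau_0]$ independent of $j$ and $t$. They remain disjoint, stay in a fixed compact subset of $X\setminus\{o\}$, and depend smoothly on $t$.

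Denote arclength, unit tangent, curvature and normal time derivative by $\ell$, $\xi$, $\kappa$ and $D_\tau$. For functions $f(y,\tau)$, the heat operator along the curves is
\[
\Lcal f=D_\tau f-f_{\ell\ell}=f_\tau-\nabla^2f(\xi,\xi).
\]
Extend $Z_j$ to $\tau>0$ by setting $H_j=t$ on $\Gamma_t(\tau)$ and solving $\Lcal q_j=0$ with $\partial_\ell q_j$ periodic. Both $\partial_\ell q_j$ and the normal speed $V$ of $t\mapsto\Gamma_t(\tau)$ solve
\begin{equation}\label{jacobi}
D_\tau f=f_{\ell\ell}+\kappa^2f,
\end{equation}
so they stay positive. Therefore $Z_j(\cdot,\tau)$ is a smooth diffeomorphism onto $\R\times[t_-,t_+]$, with
\[
\Lcal Z_j=0,\qquad|\nabla H_j|=1/V,\qquad\det\nabla Z_j=\partial_\ell q_j/V.
\]
Define $w^j(\cdot,\tau)=\pi\circ Z_j(\cdot,\tau)^{-1}$, so that $|w^j_\sigma|=1/\partial_\ell q_j$. In the coordinates $(\sigma,t)$, we have $\Lcal=\partial_\tau-|w^j_\sigma|^{-2}\partial_\sigma^2$. As $\Lcal\pi=0$, every slip line of $w^j$ solves \eqref{flow}.

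\smallskip
\textit{Step 2: The Dirichlet integral.} In two dimensions, $\Delta f\,\nabla^2f(\xi,\xi)=|\nabla^2f\,\xi|^2+\det\nabla^2f$. If $\Lcal f=0$ and $\rho\geq0$ is a weight for which no boundary terms occur, integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\tau}\int\rho|\nabla f|^2=-2\int\rho|\nabla^2f\,\xi|^2-2\int f_\tau\nabla\rho\cdot\nabla f+\int\nabla^2\rho(\nabla^\perp f,\nabla^\perp f).
\]
Since $|f_\tau|\leq|\nabla^2f\,\xi|$, it follows that
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm d\tau}\int\rho|\nabla f|^2+\int\rho f_\tau^2\leq\int\Big(|\nabla^2\rho|+\frac{|\nabla\rho|^2}\rho\Big)|\nabla f|^2.
\end{equation}

Take $\rho=\exp(-\sqrt{1+\psi^2})$, where $\psi\in C^\infty(\tilde X)$ increases by one on each turn around $o$. Let $f$ be a component of $\eta(H_j)Z_j$, extended by zero, where $\eta\in C_c^\infty(t_-,t_+)$ equals one near the $t$-range of $\overline{E''}$. Then $\Lcal f=0$, and $f$ and its derivatives grow at most linearly in $\psi$. The right-hand side of \eqref{energy} is at most $C\int\rho|\nabla f|^2$. Thus this integral grows at most by the factor $e^{C\tau}$, and $\iint\rho f_\tau^2\leq C$.

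The initial data converge strongly in the weighted Sobolev space. As $(j,\tau)\to(\infty,0)$, we therefore have weak convergence and convergence of the norms of $f(\cdot,\tau)$. Moreover, $\eta(H_j)=1$ on $E''$ by comparison with circles. Hence
\begin{equation}\label{Zconv}
Z_j(\cdot,\tau)\to Z\text{ in }W^{1,2}(E''),\qquad\sup_\tau\int_{E''}|\nabla Z_j|^2+\int_0^{\tau_0}\!\!\int_{E''}|\partial_\tau Z_j|^2\leq C.
\end{equation}
By (F1), and by averaging over discs of radius $r^{1/4}$ for the time variable,
\[
|Z_j(y,\tau)-Z_j(y',\tau')|\leq C|\log r|^{-1/2}\quad\text{if }\dist(y,y')\leq r,\ |\tau-\tau'|\leq r,
\]
locally in $E''$ and for small $r$. So $Z_j(\cdot,\tau)$ and its inverse converge locally uniformly. Since $\pi$ is an isometry on small discs, the slip lines of $w^j$ satisfy \eqref{nondeg} on short $\sigma$-intervals, with $l$ and $\Lambda$ independent of $j$ and locally uniform in $E''$.

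\smallskip
\textit{Step 3: The constraints.} Because $D_\tau\mathrm d\ell=-\kappa^2\mathrm d\ell$, the $L^1$-norm of a solution of \eqref{jacobi} does not increase. By the coarea formula, the integral over the moving annulus
\begin{equation}\label{det}
\int|\det\nabla Z_j-1|\dd y=\int_{t_-}^{t_+}\!\!\int_{\Gamma_t(\tau)}|\partial_\ell q_j-V|\dd\ell\dd t\quad\text{is nonincreasing in }\tau.
\end{equation}

Next, fix $\mu'\in(\mu,1)$. On a flat disc $B_r(y_0)\subset E''$, let $\varphi=\big(1-r^{-2}(|y-y_0|^2+2\tau)\big)_+$, extended by zero. Then $\Lcal\varphi=0$ where $\varphi>0$. By \eqref{jacobi}, $f=(\varphi/\mu'-\partial_\ell q_j)_+$ is a subsolution of the heat equation on each curve. Huisken's monotonicity formula \cite{Hui90,Eck04}, applied to the closed immersed curve $\pi(\Gamma_t)$, gives $f(\cdot,\tau)\leq(4\pi\tau)^{-1/2}\int_{\Gamma_t(0)}f\dd\ell$. Evaluating at $y_0$, we get locally in $E''$
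\begin{equation}\label{speed}
\frac1{|w^j_\sigma|}\geq\frac{1-C\tau}{\mu'}-\frac{\eps_j(t)}{\sqrt\tau},\qquad\eps_j(t)=\int_{\Gamma_t(0)\cap E''}\Big(\frac1{\mu'}-\partial_\ell q_j\Big)_+\dd\ell.
\end{equation}
The coarea formula at $\tau=0$ shows that $\int\eps_j\dd t=\int_{E''}(|\nabla H_j|/\mu'-\det\nabla Z_j)_+\to0$.

\smallskip
\textit{Step 4: Incompressible initial data.} We first take $Z_j$ from (F4), which applies because $X$ is diffeomorphic to the plane. Fix a small $\tau>0$. Along a subsequence, $\eps_j(t)\to0$ for a.e.\ $t$, and $Z_j(\cdot,\tau)$ converges weakly and locally uniformly in $E''$ to a map $Z^\tau$. It is incompressible by \eqref{det} and (F1). By Step 2, $Z^\tau\to Z$ strongly and locally uniformly as $\tau\to0$.

By (F2) and (F3), $\hat w^\tau=\pi\circ(Z^\tau)^{-1}$ is defined near $\overline{E'}$. It is incompressible and locally injective, it is the uniform limit of $w^j(\cdot,\tau)$, and it tends to $w$ uniformly and in $W^{1,2}$ as $\tau\to0$. From \eqref{speed} we obtain $|\partial_\sigma\hat w^\tau|\leq\mu'/(1-C\tau)$. For a.e.\ $t$ and large $j$, \eqref{speed} also gives $|w^j_\sigma|\leq2$ on the time interval $[\tau/2,\tau]$. Lemma~\ref{lem:turning} on that interval and Lemma~\ref{lem:closure} show that $\hat w^\tau$ is regular.

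Now apply Lemma~\ref{lem:generating}. As $E'$ and $\mu'$ are arbitrary, we obtain smooth incompressible maps, on rectangles exhausting $E$, that converge to $w$ locally uniformly and in $W^{1,2}_{\rm loc}$, and whose $\sigma$-derivatives are bounded by $\mu+o(1)$. Being uniformly close to $w$, they lift through $\pi$ to maps into $X$ close to $Z^{-1}$. By (F2) and (F3), the inverses of the lifts form a new sequence $Z_j$, to which we apply Steps 1--3 again.

This time $\det\nabla Z_j=1$ for all $\tau$ by \eqref{det}, and for each $\mu'$ we have $\eps_j\equiv0$ for large $j$. Thus \eqref{Zconv}, (F3) and \eqref{speed} give \eqref{flow1}, and Lemma~\ref{lem:turning} gives $|\theta_\sigma|\leq C\tau^{-1/2}$ locally in $E''$.

\smallskip
\textit{Step 5: The remaining derivatives of $\theta$.} By \eqref{flow}, $w^j_\sigma\times w^j_\tau=\theta_\sigma$. Differentiating $w^j_\sigma\times w^j_t=1$ in $\sigma$ gives $w^j_\tau\times w^j_t=-\theta_t$. This proves the identity in \eqref{flow2}, which is equivalent to $\partial_\tau Z_j=(\theta_t,-\theta_\sigma)$. The bound on $\theta_t$ now follows from \eqref{Zconv}.

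The same identity shows that the $\tau$-derivatives of $\theta$ at fixed $(\sigma,t)$ and at fixed $y\in X$ agree. As a function on $X$, $\theta$ solves $\Lcal\theta=0$, and $\nabla\theta=\theta_\sigma\nabla q_j+\theta_t\nabla H_j$ with $|\nabla H_j|\leq2$. Hence $\iint\tau^{1/2}|\nabla\theta|^2\leq C$ locally in $E''$. Finally, use \eqref{energy} with $f=\theta$ and $\rho$ the square of a cut-off function, multiply by $\tau^{3/2}$ and integrate. This gives the bound on $\theta_\tau$.
\end{proof}

The flow cannot be run across branch points. We therefore localize it in $t$, by stopping different slip lines at different times and restoring incompressibility by a reparametrization.

\begin{lemma}[Regularize on a strip]\label{lem:strip}
Let $w$ be as in Lemma~\ref{lem:flow} with $E=I\times J$. Let $I_0\Subset I$ and $J_0\Subset J$ be open intervals and $\delta>0$. There are an open interval $J_0\subset J_1\Subset J$ and an incompressible map $\tilde w\in W^{1,2}(I_0\times J;\R^2)$ that is regular on $I_0\times J_1$, equals $w$ for $t\notin J_1$, and satisfies $|\tilde w_\sigma|\leq\mu+\delta$ and $\|\tilde w-w\|_{W^{1,2}}\leq\delta$.
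\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flow} with $E'=I'\times J'\Supset I_0\times J_0$. Choose $\chi\in C_c^\infty(J';[0,1])$ that is positive on $\overline{J_0}$, first nondecreasing and then nonincreasing. Fix $\eta>0$ such that all translates by $t_0\in[0,\eta]$ have these properties. For small $\eps>0$, set
\[
T(t)=\eps\chi(t-t_0)^4,\qquad\text{so that}\qquad|T'|+|T''|\leq C\sqrt{\eps T}.
\]
Let $\vartheta$ be $\theta$ minus its mean over $\sigma\in I'$. From now on, $w^j$, $\theta$, $\vartheta$ and their partial derivatives are evaluated at $(\sigma,t,T(t))$. By \eqref{flow2},
\begin{equation}\label{small}
|T'\theta_\sigma|+|T'\vartheta|+|T''\vartheta|\leq C\sqrt\eps.
\end{equation}
Hence $\Sigma(\sigma,t)=(\sigma+T'\vartheta,t)$ is a diffeomorphism that is uniformly close to the identity, and we can define $\tilde w^j$ by
\[
\tilde w^j(\Sigma(\sigma,t))=w^j(\sigma,t,T(t)).
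\]
Both $\Sigma$ and the right-hand side have Jacobian $1+T'\theta_\sigma$, so $\tilde w^j$ is incompressible. Its derivatives are
\begin{align*}
\tilde w^j_\sigma\circ\Sigma&=(1+T'\theta_\sigma)^{-1}w^j_\sigma,\\
\tilde w^j_t\circ\Sigma&=(1+T'\theta_\sigma)w^j_t-T'\theta_tw^j_\sigma-\big(T''\vartheta+T'\vartheta_t+(T')^2\vartheta_\tau\big)\,\tilde w^j_\sigma\circ\Sigma.
\end{align*}
We average over $t_0$ and, for fixed $t$, substitute $\tau=\eps\chi(t-t_0)^4$ on the two monotone branches. By \eqref{flow2},
\[
\int_0^\eta\!\!\int_{E'}\Big((T')^2(\theta_t^2+\vartheta_t^2)+(T')^4\vartheta_\tau^2\Big)\leq C\int_0^\eps\!\!\int_{E'}\Big((\eps\tau)^{1/2}\theta_t^2+(\eps\tau)^{3/2}\theta_\tau^2\Big)\leq C\eps.
\]
Together with \eqref{small}, this provides $t_0=t_0(j,\eps)$ with
\[
\|\nabla\tilde w^j\circ\Sigma-\nabla w\|_{L^2(E')}^2\leq C\eps+C\sup_{\tau\leq\eps}\|\nabla w^j(\cdot,\tau)-\nabla w\|_{L^2(E')}^2.
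\]
Fix an interval $I_0\Subset I_1\Subset I'$. By \eqref{flow1}, $\tilde w^j\to w$ uniformly and in $W^{1,2}(I_1\times J')$ as $(j,\eps)\to(\infty,0)$.

Now fix a small $\eps$, and let $j\to\infty$ along a subsequence for which $t_0(j,\eps)\to\bar t_0$ and $\tilde w^j$ converges weakly and locally uniformly. By (F1), the limit $\tilde w$ is incompressible. It satisfies the two asserted bounds and equals $w$ outside $J_1=\{\chi(\cdot-\bar t_0)>0\}$, so we extend it by $w$. By (F2), it is locally injective on $I_0\times J_1$. The tangent angles of $\tilde w^j$ have $\sigma$-derivatives at most $C/\sqrt T$, so Lemma~\ref{lem:closure} shows that $\tilde w$ is regular there.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Rigidity of the hard constraint}

\begin{proof}[Proof of Theorem~\ref{theo:rigidity}]
There is nothing to prove for $n=2$. For $n\geq3$, it suffices to show that $\nu=\nabla v\,b$ is constant for each unit vector $b\in P^\perp$, since $\nabla v$ is isometric on $P^\perp$. Choose coordinates with $(s,m,b)=(e_1,e_2,e_n)$ and write $F=\nabla v$. Then
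\[
\det F=1,\qquad|\nu|=1,\qquad\nu=Fe_n=(\cof F)e_n.
\]

Let $\Kcal$ be the class of $\zeta\in W^{1,1}_{\rm loc}(D)$ with $\partial_i\zeta\in L^\infty_{\rm loc}$ for $i\neq2$. It contains the components of $v$. Averaging over small $(n-1)$-dimensional cubes normal to $e_2$ shows two things: functions in $\Kcal$ are continuous, and convergence in $W^{1,1}_{\rm loc}$ with uniform bounds on $\partial_i\zeta$, $i\neq2$, is locally uniform. Moreover,
\begin{equation}\label{piola}
\int_D\cof F\,\nabla\zeta\dd x=0\quad\text{for all compactly supported }\zeta\in\Kcal.
\end{equation}
Indeed, each component of the integrand is a Jacobian determinant, and every term in its expansion contains exactly one $x_2$-derivative. So \eqref{piola} follows from the smooth case by mollification.

\smallskip
\textit{Step 1: $\nu$ is locally constant on an open set of full measure.} At a.e.\ $x_0$, the blow-ups of $v$ converge in $W^{1,1}_{\rm loc}$, hence locally uniformly, to a volume-preserving linear map. We can thus choose balls $B$ around $x_0$ and $Y$ around $v(x_0)$ with $v(\partial B)\cap Y=\emptyset$ and $0<|B\cap v^{-1}(Y)|<2|Y|$. For $\varphi\in C_c^\infty(Y)$ and smooth $g$, the function $g\,\varphi\circ v$ has compact support in $B$, and \eqref{piola} gives
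\begin{equation}\label{push}
\int_B\big(g\,\nabla\varphi(v)+\varphi(v)\cof F\,\nabla g\big)\dd x=0.
\end{equation}
Taking $g=1$, we see that the image under $v$ of Lebesgue measure on $B$ has constant density on $Y$. By the area formula, this density counts preimages once a null set is removed from $B$. It is therefore an integer, and hence equals one. So $v:B\cap v^{-1}(Y)\to Y$ has, up to null sets, a measure-preserving inverse $z$.

Now \eqref{push} with $g=x_n$ says that $\nabla z_n=\nu\circ z$ in $Y$. On the other hand, $\int_B\partial_n(\varphi\circ v)\dd x=0$ says that $\nu\circ z$ is divergence-free. Hence $z_n$ is harmonic with $|\nabla z_n|=1$, and $2|\nabla^2z_n|^2=\Delta|\nabla z_n|^2=0$. Thus $\nu$ is constant on the open set $B\cap v^{-1}(Y)\ni x_0$.

\smallskip
\textit{Step 2: Propagation in the direction $e_n$.} Let $B'\subset\R^{n-1}$ be a ball and $\alpha<\beta<\beta'$ with $B'\times(\alpha,\beta')\subset D$. Suppose that $\nu$ equals a constant $a$ on $B'\times(\alpha,\beta)$. The function $\psi=x_n-a\cdot v+{\rm const}$ satisfies
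\[
\cof F\,\nabla\psi=\nu-a,\qquad\partial_n\psi=\tfrac12|\nu-a|^2.
\]
For a suitable constant, $\psi$ vanishes on the short cylinder and is nonnegative on the long one. Since $\nu\cdot\cof F\,\nabla\zeta=\partial_n\zeta$, \eqref{piola} implies $\int(\nu-a)\cdot\cof F\,\nabla\zeta=0$. Take $\zeta=\eta(1-\psi/\delta)_+$, with $\eta$ smooth and compactly supported in the long cylinder. As $\nu=a$ a.e.\ on $\{\psi=0\}$, we find
\[
\Big|\int\eta\,\partial_n\min\{\psi/\delta,1\}\dd x\Big|\leq\int_{\{0<\psi<\delta\}}|\cof F\,\nabla\eta|\dd x\to0\quad\text{as }\delta\downarrow0.
\]
So the indicator function of $\{\psi>0\}$ is independent of $x_n$. Hence $\psi=0$ and $\nu=a$ on the long cylinder. Replacing $b$ by $-b$ gives propagation in the opposite direction.

\smallskip
\textit{Step 3: Conclusion.} In a cube contained in $D$, almost every line parallel to $e_n$ meets the open set from Step 1. By Step 2, $\nu$ is independent of $x_n$ in the cube. It therefore equals a difference quotient of $v$ and belongs to $W^{1,1}_{\rm loc}$. Its gradient vanishes a.e.\ by Step 1, so $\nu$ is constant.
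\end{proof}

\subsection{Planar relaxation with the hard constraint}

\begin{proposition}\label{prop:planar}
Let $U\subset\R^2$ be a bounded convex domain and $w\in W^{1,2}(U;\R^2)$ with $\nabla w\in\Ncal$ a.e. There are open sets $U_j\supset\overline U$ and maps $w^j\in W^{1,2}(U_j;\R^2)$ with $\nabla w^j\in\Mcal$ a.e.\ such that $w^j\to w$ and $w^j_t\to w_t$ in $L^2(U;\R^2)$.
\end{proposition}

\begin{proof}
\textit{Step 1: Dilation.} Assume $0\in U$. For $\lambda>1$, and $\mu<1$ close enough to one, the incompressible map $\lambda w(\mu\sigma/\lambda,t/(\mu\lambda))$ is defined near $\overline U$. It tends to $w$ in $W^{1,2}(U)$ as $\lambda,\mu\to1$. We may therefore assume that $w$ is defined on $U''$, where $U\Subset U'\Subset U''$ are convex domains, and that $|w_\sigma|\leq\mu<1$. By (F1), we may also assume that $w$ has finitely many branch points.

\smallskip
\textit{Step 2: Regular maps.} Up to a null set, the $t$-range of $U'$ is a countable disjoint union of open intervals $J$ with the following property: there are intervals $I_0\Subset I$ such that $U'\cap(\R\times J)\subset I_0\times J$, and $I\times J\subset U''$ contains no branch point.

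On each $J$, apply Lemma~\ref{lem:strip} with $|J_0|\geq|J|/2$. Repeat on the two components of $J\setminus\overline{J_1}$, and so on, with summable errors. The modifications have disjoint supports, so they add up in $W^{1,2}(U')$. We obtain an incompressible map, arbitrarily close to $w$, whose $\sigma$-derivative is bounded by $(1+\mu)/2$ and which is regular on an open set $O\subset U'$ of full measure.

\smallskip
\textit{Step 3: Piecewise affine maps.} By Lemma~\ref{lem:generating}, we can make this map affine on finitely many closed squares covering half of $O$. Repeat on the remaining open set, again with small summable errors. The limit is arbitrarily close to $w$ in $W^{1,2}(U')$, has gradient in $\Ncal$, and is affine on countably many disjoint squares that cover $U'$ up to a null set.

\smallskip
\textit{Step 4: Convex integration.} Let $B$ be one of these squares, $G$ the gradient on it, and $\delta>0$. By (F5), there is a Lipschitz map $\varphi$ with the same boundary values and $\nabla\varphi\in\Mcal$ such that
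\[
\int_B|\varphi_t-Ge_2|^2=\int_B\big(|\varphi_t|^2-|Ge_2|^2\big)\leq\delta|B|.
\]
Tiling $B$ with small copies, we may take $\varphi$ uniformly $\delta$-close to the affine map. Since also $|\varphi_\sigma-Ge_1|\leq2$, the modifications on all squares are summable in $W^{1,2}(U')$. Letting $\delta\to0$ and taking a diagonal sequence completes the proof.
\end{proof}

\subsection{The $\Gamma$-limit}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\textit{Step 1: Compactness.} Let $(u_h)_h$ have bounded energy and bounded mean values. Since $|F|^2=n+W(F)$ on $\Mcal$, the rescaled gradients are bounded in $L^2$. So a subsequence converges weakly to a map $u$ independent of $x''$.

Let $Q_h$ be the rotation given by Theorem~\ref{theo:rigidity} on $\Omega_h$. A rotation that fixes $P^\perp$ pointwise acts as a rotation of $P$. Hence
\[
u_h(x)=Q_h\big(g_h(x)+(\Id-\Pi)(x',hx'')\big)+c_h,\qquad\nabla^hg_h=G_h\Pi,
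\]
where $g_h\in W^{1,2}(\Omega;P)$ has mean zero and the $2\times2$ matrix field $G_h$ satisfies
\[
\det G_h=1,\qquad|G_he_1|=1,\qquad W(\nabla^hu_h)=|G_he_2|^2-1.
\]
Along a further subsequence, $Q_h\to Q$, $c_h\to c$, $G_h\weakly G$ in $L^2$, and $g_h\weakly g$ in $W^{1,2}$ with $g$ independent of $x''$. As $\nabla'g=G\Pi|_{\R^k}$ and $\omega$ is convex, $g=w\circ\Pi$ for some $w\in W^{1,2}_{\rm loc}(\Pi\omega;P)$. This gives \eqref{form}, and Step 2 will show that $u\in\Acal$.

\smallskip
\textit{Step 2: Lower bound.} We may pass to a subsequence as in Step 1 that realizes the lower limit of the energies. The case $d=0$ is trivial.

If $d=1$, then $Ge=w'\circ\Pi$. By \cite[Lemma 2.1]{EKK}, the function \eqref{W1} is the convex envelope of $p\mapsto\inf\{W(F):F\in\R^{2\times2},\ Fe=p\}$, and it is lower semicontinuous. Thus
\[
\liminf_{h\to0}\Ical_h(u_h)\geq\liminf_{h\to0}\int_\Omega W_1(G_he)\dd x\geq|S|\int_\omega W_1(w'\circ\Pi)\dd x'.
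\]

If $d=2$, then $G=\nabla w\circ\Pi$. Choose $a_1,a_2\in\R^k$ with $\Pi a_1=s$ and $\Pi a_2=m$. Then $\det(\partial_{a_1}g_h|\partial_{a_2}g_h)=1$, and the weak continuity of minors yields $\det G=1$. Convexity gives $|Ge_1|\leq1$ and $\liminf_h\Ical_h(u_h)\geq\int_\Omega(|Ge_2|^2-1)\dd x=\Ical(u)$.

\smallskip
\textit{Step 3: Upper bound.} Let $u\in\Acal$ and $U=\Pi\omega$. Under an energy bound, weak convergence in $W^{1,2}$ is equivalent to convergence in $L^2$, so we may use diagonal arguments. Assume $0\in\omega$. As $\lambda\downarrow1$, the maps $\lambda u(\cdot/\lambda)$ converge to $u$, and so do their energies. Hence we may assume that $w\in W^{1,2}$ and $W_d(\nabla w)\in L^1$ on a neighborhood of $\overline U$ in $\Pi(\R^k)$. In all cases, $u_h$ will be the rescaling of
\begin{equation}\label{lift}
v_h(y)=Q\big(w_h(\Pi y)+y-\Pi y\big)+c,\qquad y\in\Omega_h,
\end{equation}
for a planar map $w_h$. Note that $W(\nabla v_h)=W(\nabla w_h)\circ\Pi$. If $d=0$, we take a translation for $w_h$.

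\smallskip
\textit{Step 3a: The case $d=1$.} Use the coordinates $z=(e\cdot y,e^\perp\cdot y)$ on $P$; here $e^\perp\in P$ is orthogonal to $\R^k$. Let $w$ be defined on an interval $I\Supset U$, and choose $r$ with $|x''|<r$ on $\overline S$. By \cite[Theorem 1.1]{EKK}, there are maps $w_h\in W^{1,2}(I\times(-rh,rh);P)$ such that $w_h(z_1,hz_2)\weakly w(z_1)$ in $W^{1,2}(I\times(-r,r))$ and such that $f_h(z)=W(\nabla w_h(z_1,hz_2))$ satisfies
\[
\int_{I\times(-r,r)}f_h\dd z\to2r\int_IW_1(w')\dd z_1.
\]
The lower bound from Step 2 holds on every open subset of this rectangle. Consequently, $f_h\dd z$ converges weakly, as a measure, to $W_1(w')\dd z$.

Let $\varphi\in C_c(\R^n;[0,1])$ equal one on $\Omega$ and be supported close to $\Omega$. The linear maps $x\mapsto(e\cdot(x',hx''),e^\perp\cdot(0,x''))$ converge to a surjective map onto $\R^2$. So the images of $\varphi\dd x$ under them have continuous densities that converge uniformly and are supported in a compact subset of the rectangle. It follows that $u_h\to u$ in $L^2$ and
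\[
\limsup_{h\to0}\Ical_h(u_h)\leq\int\varphi(x)\,W_1(w'(\Pi x'))\dd x.
\]
Letting $\varphi$ decrease to the indicator function of $\overline\Omega$ gives the upper bound.

\smallskip
\textit{Step 3b: The case $d=2$.} Let $w^j$ be given by Proposition~\ref{prop:planar}. For fixed $j$ and small $h$, we have $\Pi\Omega_h\subset U_j$, so we may take $w_h=w^j$ in \eqref{lift}; call the rescaled map $u_{j,h}$. The image under $\Pi$ of Lebesgue measure on $\omega$ has a bounded density. By the continuity of translations in $L^1$ and $L^2$, we get $\lim_j\lim_h\|u_{j,h}-u\|_{L^2}=0$ and
\[
\lim_{j\to\infty}\lim_{h\to0}\Ical_h(u_{j,h})=\lim_{j\to\infty}|S|\int_\omega\big(|w^j_t(\Pi x')|^2-1\big)\dd x'=\Ical(u).
\]
A diagonal sequence is the required recovery sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bulk}]
Omit the variable $x''$ in the preceding proof for $d=2$. Steps 1 and 2 give the lower bound along any weakly convergent sequence, and Steps 3 and 3b give a sequence that attains it.
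\end{proof}

\end{document}
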